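\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]

\title[A short proof of a case of Skolem's conjecture]{A short proof of Skolem's conjecture for a family of exponential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skolem's conjecture predicts that the insolubility of an exponential Diophantine equation can always be detected by a congruence. B\'erczes, Hajdu and Tijdeman proved that, for fixed integers $b,x,y_1,\dots,y_\ell$, the equation $x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}=\pm1$ even has the same solutions as its reduction to a suitable modulus. We give a short, self-contained proof of their theorem, with a modulus in closed form. It uses neither $S$-unit equations nor a theorem on primitive divisors, needs no induction, and treats both signs at once.
\end{abstract}

\maketitle

\section{Introduction}

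A conjecture going back to Skolem \cite{sk} says that a purely exponential Diophantine equation which has solutions to every modulus has a solution. Schinzel \cite{sc} proved it for equations $\alpha_1^{k_1}\cdots\alpha_\ell^{k_\ell}=\beta$ over number fields. Bartolome, Bilu and Luca \cite{bbl} proved it for vanishing power sums whose bases generate a multiplicative group of rank one. Bert\'ok and Hajdu \cite{bh} based a method for solving concrete equations on a variant of the conjecture. For recent work on equations with four terms and on recurrence sequences, see \cite{lm} and \cite{bac}, respectively.

Hajdu and Tijdeman \cite{ht} settled the case of the Catalan equation $x^n-y^k=1$ with fixed bases, one of them prime. B\'erczes, Hajdu and Tijdeman \cite{bht} extended this to $x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}=\pm1$ with arbitrary fixed integers $b,x,y_1,\dots,y_\ell$, and Hajdu, Luca and Tijdeman \cite{hlt} went on to equations of the type $x^n+by^n=\pm z^n$. The proof in \cite{bht} relies on the finiteness theorem for $S$-unit equations. It constructs a chain of multiplicative orders of $x$ that is too long for the number of solutions of such an equation. It also requires an induction on $\ell$, a separate argument for the sign $-1$, and a number of special cases. One could appeal instead to the Bang--Zsigmondy theorem on primitive divisors \cite{ba,zs} (which, to our recollection, is the tool used in \cite{hlt}), but this exchanges one quoted theorem for another.

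In this note we prove the theorem of \cite{bht} in full, using nothing deeper than Euler's theorem. From \cite{bht} we keep the plan of first bounding one of the terms and then enlarging the modulus, as well as the use of a factor $x^L-1$ in the modulus. The chain of orders is replaced by a single application of the congruence
$$
1+a+\dots+a^{u-1}\equiv u\pmod{a-1}.
$$
This device is classical. It underlies the theory of primitive divisors, and arguments of the same kind were applied to equations by St{\o}rmer \cite{st}, LeVeque \cite{lv} and Cassels \cite{ca}. Our observation is that such an argument only involves divisors of one number that can be written down in advance, and therefore works for the congruence as well as for the equation.

\section{The theorem and its proof}

Fix integers $b,x,y_1,\dots,y_\ell$. Let $Q$ be twice the product of the absolute values of the non-zero ones among them, an empty product being $1$. With $\varphi$ denoting Euler's function, put
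$$
M=\begin{cases} x^{2Q\varphi(Q^3)}-1&\text{if } |x|>1,\\ 1&\text{if } |x|\leq 1,\end{cases}
$$
and let $s$ be the least integer with $2^s>Q^2M+1$. Note that $Q\geq2$, $M\geq1$ and $s\geq3$.

\begin{theorem}
\label{thm}
Let $c\in\{1,-1\}$ and $m=Q^s(Q+1)M$. Then non-negative integers $n,k_1,\dots,k_\ell$ satisfy
\begin{equation}
\label{cong}
x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}\equiv c\pmod m
\end{equation}
if and only if they satisfy
\begin{equation}
\label{eq}
x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}=c.
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.} Since $m$ does not depend on $c$, the right-hand side $\pm1$ may be read either as a prescribed sign or as a free one. The proof is valid both with the convention $0^0=0$ of \cite{bht} and with $0^0=1$.

\vskip.2cm

\noindent{\bf Remark 2.} We have $m<Q^{2Q^5}$. Indeed, as $Q$ is even, $2Q\varphi(Q^3)\leq Q^4$, and so $M\leq(Q/2)^{Q^4}$. Hence both $Q^2M+1$ and $(Q+1)M$ are smaller than $2^{Q^4}M\leq Q^{Q^4}<2^{Q^5}$. This gives $s\leq Q^5$ and $m<Q^{Q^5+Q^4}$.

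\vskip.2cm

\noindent{\bf Remark 3.} The idea can be seen in the example $3^n-2^k\equiv1\pmod{80}$. Suppose that $k\geq4$. Then $3^n\equiv 1\pmod 8$, so $3^n=9^u$ for some $u$. As $16$ divides $9^u-1$ but not $9-1$, the exponent $u$ is even. Therefore $9^u-1$ is divisible by $9+1=2\cdot5$, and the new prime $5$ would have to divide $2^k$. Thus $k\leq3$. Step 2 below is this argument in general, with $a$ and $q$ in the roles of $9$ and $2$.

\vskip.2cm

\noindent{\bf Remark 4.} The two applications given in \cite{bht} now come with explicit moduli. For $x^n-y^k=1$ take $\ell=b=c=1$. For $(x^n-1)/(x-1)=y^k$ with $x>1$, multiply by $x-1$ and take $\ell=c=1$, $b=x-1$.

\vskip.2cm

\begin{proof}[Proof of Theorem \ref{thm}]
Clearly \eqref{eq} implies \eqref{cong}, so assume that \eqref{cong} holds. Write $Y=by_1^{k_1}\cdots y_\ell^{k_\ell}$, and let $U$ consist of $0$ and all integers that divide a power of $Q$. Both $x^n$ and $Y$ belong to $U$.

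\vskip.2cm

\noindent{\bf Step 1.} {\it If $z\in U$ and $w$ is an integer with $|w|<2^s$ and $z\equiv w\pmod m$, then $z=w$.}

\vskip.1cm

It is enough to show that $|z|\leq|w|$, for then $|z-w|<2^{s+1}<m$. We may assume that $z\neq0$. Then $Q+1\nmid z$, so $w\neq0$, and
$$
\gcd(z,Q^s)=\gcd(w,Q^s)\leq|w|<2^s.
$$
Hence $z$ is not divisible by the $s$-th power of any prime factor of $Q$. Thus $z\mid Q^s$, and $|z|=\gcd(z,Q^s)\leq|w|$.

\vskip.2cm

\noindent{\bf Step 2.} {\it If $|x|>1$ and $n\geq1$, then $|Y|\leq Q^2M$.}

\vskip.1cm

Suppose not. Then some power of a prime $q$ divides $Y$ but not $Q^2M$; let $q^e$ be the least such power of $q$. Since $Y\in U$ is non-zero, we have $q\mid Q$, and so $e\geq3$ and $q^e\mid Q^3M$. By \eqref{cong},
\begin{equation}
\label{same}
\text{a divisor of $Q^3M$ divides $Y$ if and only if it divides $x^n-c$.}
\end{equation}

Put $D=\gcd(Y,Q^3)$. Then $q^3\mid D$, and every prime factor of $Y$ divides $D/q$. By \eqref{same} we have $x^n\equiv c\pmod D$. In particular $x$ is coprime to $D$, and since $\varphi(D)\mid\varphi(Q^3)$, Euler's theorem gives $x^{\varphi(Q^3)}\equiv1\pmod D$. So $d=\gcd(n,\varphi(Q^3))$ satisfies $x^d\equiv\pm1\pmod D$. Write $n=du$, and choose $a=\pm x^d$ such that
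$$
a\equiv1\pmod D.
$$
The integers $a^u$ and $cx^n$ agree up to sign, and both are $1$ modulo $D>2$, so they are equal. Moreover $a^{2q}=x^{2qd}$ and $qd\mid Q\varphi(Q^3)$. Hence
\begin{equation}
\label{div}
a^u-1=c(x^n-c)\qquad\text{and}\qquad a-1\mid a^q-1\mid M.
\end{equation}

By \eqref{same} and \eqref{div}, $q^e$ divides
$$
a^u-1=(a-1)(1+a+\dots+a^{u-1})
$$
but does not divide $a-1$. So $q$ divides the second factor, which is congruent to $u$ modulo $q$. Thus $q\mid u$, whence $a^q-1\mid a^u-1$. Now \eqref{same} and \eqref{div} show that $a^q-1$ divides $Y$.

Consequently $Y$ is divisible by
$$
F=\frac{a^q-1}{a-1}=1+a+\dots+a^{q-1}\equiv q\pmod D.
$$
The integer $F/q$ is $1$ modulo $D/q$, so it is coprime to $Y$. As it also divides $Y$, we get $|F|=q$. However, $|a|>1$ and $a\equiv1\pmod{q^3}$, so that
$$
|F|\geq\frac{a^2-1}{|a|+1}=|a|-1\geq q^3-2>q,
$$
a contradiction.

\vskip.2cm

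\noindent{\bf Step 3.} If $|x^n|\leq1$, apply Step 1 with $z=Y$ and $w=x^n-c$. Otherwise $|x|>1$ and $n\geq1$, so Step 2 gives $|Y+c|\leq Q^2M+1<2^s$, and we apply Step 1 with $z=x^n$ and $w=Y+c$. In both cases we obtain \eqref{eq}.
\end{proof}

\end{document}
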